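\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremnn}{Theorem}
\newtheorem*{corollaryn}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\wC}{\widehat{\mathbb C}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Universal sets of starting points]{Universal sets of starting points for Halley's, Traub's and other root-finding algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

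\begin{document}

\begin{abstract}
We give an explicit set of $\exp((\log d)^{O(1)})$ starting points from which Halley's method finds all roots of every polynomial of degree $d$ with roots in the unit disk. The same holds for the methods of Chebyshev and Traub, and for those of K\"onig and Schr\"oder of every order. The proof treats clusters of roots as singular perturbations, and needs no information on the immediate basins.
\end{abstract}

\maketitle

\section*{Introduction}

A root-finding algorithm turns a polynomial into a rational map, and it finds a root only if it is started in the basin of attraction of that root. One would like to choose the starting points without looking at the polynomial. Let $\mathcal P_d$ be the set of non-constant polynomials of degree at most $d$ with all roots in the closed unit disk. A set is \emph{universal} for an algorithm if it meets the basin of every root of every $p\in\mathcal P_d$.

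For Newton's method, Hubbard, Schleicher and Sutherland \cite{HSS} constructed a universal set of about $1.11\,d\log^2d$ points (see \cite{BLS} for a probabilistic version). Their proof uses that the immediate basins are simply connected and that $\infty$ is the only fixed point other than the roots. This forces each immediate basin to have a wide channel to $\infty$.

Methods of higher order have other fixed points, and this argument breaks down. For Halley's method the Julia set can be disconnected \cite{Ho} and an immediate basin can be bounded \cite{CGJ,LPP}. Liu, Pal and Ponnusamy \cite{LPP} point to the latter as the obstacle to extending \cite{HSS}. For Traub's method, the construction of a universal set is the goal set by Canela, Evdoridou, Garijo and Jarque \cite{CEGJ}. To reach it they conjectured that the immediate basins are simply connected and unbounded, which has been verified for special families of polynomials \cite{CEGJ,CGJ} (see also \cite{CCG}). The closest general result that we know is due to Friedman \cite{Fr}: for a wide class of methods and a fixed degree, the area of the set of convergent starting points has a positive lower bound. We know of no earlier bound in terms of $d$ on the size of a universal set for these methods.

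In this article we give such a bound. We start from the idea of Canela, Garijo and Roesch \cite{CGR} that a root-finding map close to a degeneracy should be studied as a singular perturbation of a map of lower degree, by cutting the plane along curves on which it behaves like a monomial. In \cite{CGR} the parameter of the method degenerates. Here the polynomial does, as its roots gather in clusters, and the monomials are linear maps. Since we need estimates that are uniform in the degree, we replace the quasiconformal surgery of \cite{CGR} by the subtraction of principal parts. The main result is the following.

\begin{theoremnn}
Consider the method of Halley, Chebyshev or Traub, or a method of K\"onig or Schr\"oder of any order. There is a constant $C$ such that, with $Q_d=\exp((\log 2d)^C)$, the basin of every root of every $p\in\mathcal P_d$, $d\ge2$, contains a disk of radius $1/Q_d$ lying in $\{|z|\le Q_d\}$.
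\end{theoremnn}

Theorem A in \S\ref{sec:main} states this for a larger family of methods. No assumption is made on the separation or the multiplicities of the roots. Every disk of radius $1/Q_d$ meets the square lattice of mesh $1/Q_d$, so we obtain the following.

\begin{corollaryn}
The set $\{(j+ik)/Q_d : j,k\in\mathbb Z,\ |j|,|k|\le Q_d^2\}$ is universal.
\end{corollaryn}

The size of this set is quasi-polynomial in $d$. We do not obtain a polynomial bound (see \S\ref{sec:further}).

The paper is organized as follows. In \S\ref{sec:family} we introduce the family of methods. In \S\ref{sec:main} we state Theorem A and prove a Schwarz lemma that ignores the singular part of the map, together with a rigidity statement. In \S\ref{sec:dyn} we show that the map follows a flow away from the zeros of $pp'$, and that the basin has pieces of controlled size wherever this description ends. In \S\ref{sec:lines} we select a flow line that leads to such a place at a much smaller scale. In \S\ref{sec:transport} we carry the basin back along this line and prove Theorem A. Finally, \S\ref{sec:further} discusses the hypotheses and the bound.

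\section{A family of root-finding algorithms}\label{sec:family}

For a polynomial $p$ put $u=p/p'$, $P=1/u$ and
\[
f_z(w)=\frac{p(z+u(z)w)}{p(z)}=\prod_{p(a)=0}\Big(1+\frac{u(z)w}{z-a}\Big).
\]
Roots and critical points are counted with multiplicity. We consider the methods
\begin{equation}\label{eq:F}
F(z)=z-u(z)\,H(f_z),
\end{equation}
where $H(f)$ is a rational function, with real coefficients, of $f(-1)$ and of finitely many derivatives $f^{(k)}(0)$. Let $E_m(w)=(1+w/m)^m$ and $E_\infty(w)=e^w$. For $p=z^m$ we get $F(z)=\lambda_mz$, where $\lambda_m=1-H(E_m)/m$.

\begin{definition}
The method is \emph{admissible} if the denominator of $H$ vanishes at no $E_m$, $1\le m\le\infty$, and
\[
\tau:=H(E_\infty)>0,\qquad |\lambda_1|<1,\qquad 0<\lambda_m<1\quad (m\ge2).
\]
\end{definition}

The following methods are admissible. All have $\lambda_1=0$.
\begin{itemize}
\item The Chebyshev--Halley methods $H=1+\frac12f''(0)/(1-\alpha f''(0))$ with real $\alpha<1$. They include those of Chebyshev ($\alpha=0$) and Halley ($\alpha=1/2$). Here $E_m''(0)=1-1/m$ gives $1\le H(E_m)\le(m+1)/2$.
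\item Traub's method $H=1+f(-1)$. Here $1\le H(E_m)\le1+1/e$.
\item K\"onig's method of order $s+1$ (see \cite{BH}). Here $H=h_{s-1}/h_s$, where $1/f(-w)=\sum h_kw^k$. Hence $\tau=s$ and $\lambda_m=(m-1)/(m+s-1)$.
\item Schr\"oder's method of order $s+1$. Here $-H$ is the value at $0$ of the Taylor polynomial of degree $s$ of $f^{-1}$ at $1$. Hence $\tau=\sum_{j\le s}1/j$, and $\lambda_m$ is a partial sum at $x=1$ of the series of $(1-x)^{1/m}$. For $m\ge2$ these sums decrease strictly from $1$ to $0$.
\end{itemize}

\subsection{Conventions}
We fix an admissible method. The degree bound $d$ is assumed large and $\ell=\log d$. Constants $C,c>0$ do not depend on $p$ or $d$, and $o(1)$ refers to $d\to\infty$. A number is \emph{polylogarithmic} if it is at most $\ell^C$. A positive number $Q$, large or small, is \emph{moderate} if $|\log Q|$ is polylogarithmic. When a statement produces a moderate number from moderate data, its exponent $C$ depends only on the method and on the exponents of the data. A polylogarithmic power of a moderate number is moderate.

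We translate the root under study to $0$ and denote its basin by $B$. If $p$ has no other root then $B=\C$, so we assume that it has one. Let $t_1$ be the least modulus of a non-zero root. The map $F$ has degree at most $Cd^2$ and fixes $\infty$. We write $\D(a,s)$ for a Euclidean disk and $h^\#$ for the norm of the derivative with respect to the spherical metric.

We use four classical facts (see \cite{Ah,Ra}).
\begin{enumerate}[(F1)]
\item The hyperbolic density of $\C\setminus\{0,1\}$ is at least $c/(|z|(1+|\log|z||))$. So if $h:\D\to\wC$ omits $0,1,\infty$, then $\log|h(w)|\le C(1+\log^+|h(0)|)/(1-|w|)$. If $h$ omits three points at mutual spherical distances at least $\theta$, then $h^\#(0)\le C/\theta$.
\item Let $A$ be rational of degree at most $D$, with $|A|\le M$ on a continuum $\Gamma\subset\C$ of diameter at least $t$ and with no pole within distance $t$ of $\Gamma$. Then $|A|<2M$ within distance $ct/D^2$ of $\Gamma$. Indeed, $\log|A/M|$ is at most a sum of $D$ Green functions of $\wC\setminus\Gamma$, each at most $C(\dist(z,\Gamma)/t)^{1/2}$ there (compare \cite{Po}).
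\item A continuum in $\overline\D\setminus\{0\}$ joining $|w|=1-\eta$ to $|w|=1$ has harmonic measure at least $c\eta$ from $0$ (Beurling).
\item Let $f_1,\dots,f_n$ be holomorphic on $\D(0,s)\supset\D(w_0,2\eta)$, where $1/2\le s\le1$. Suppose that $n$, $\sup|f_i|$ and $|f_i'(0)|$ are moderate and $1/\eta$ is polylogarithmic. Then each $f_i$ has polylogarithmically many zeros in $\D(w_0,\eta)$, and all $|f_i|$ have a moderate lower bound on some circle $|w-w_0|=\eta'\in(\eta/2,\eta)$. To see this, count the zeros by Jensen's formula, divide them out, apply Harnack's inequality, and choose the circle at a moderate distance from them.
\end{enumerate}

\subsection{Clusters of roots}
Let $q(z)$ be the maximum of $\min(|a/z|,|z/a|)$ over the non-zero roots $a$. If $q(z)\le d^{-3}$ and $m$ roots have modulus less than $|z|$, then $f_z=E_m+O(dq)$ on $|w|\le2$, and
\begin{equation}\label{eq:gap}
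zP(z)=m+O(dq(z)),\qquad F(z)=z\,\big(\lambda_m+O(dq(z))\big).
\end{equation}
A \emph{gap} is a component of $\{z\ne0: q(z)<d^{-10}\}$, and the corresponding $m$ is its \emph{weight}. Non-zero points outside the gaps are \emph{active}. Each root makes active an annulus of logarithmic width $20\ell$.

For $m\ge2$ we have $c\le\lambda_m\le1-c/m$. So the sum of $q$ along an orbit inside a gap is $O(d^{-9})$. By Cauchy's estimate, crossing a gap of weight at least $2$ changes the metric $|dz/z|$ by a factor $1+O(d^{-8})$. The innermost gap $0<|z|<t_1d^{-10}$ lies in $B$.

Gaps may be far apart, but a weaker form of \eqref{eq:gap} holds on many circles.

\begin{lemma}\label{lem:circle}
Let $a$ be a root, $t>0$, and $\ell^{-C}\le\eta\le1/\ell$. There are $m\ge1$ and $s\le t$, with $\log(t/s)\le C\ell^4/\eta$, such that $m$ of the roots lie in $\D(a,s/d^3)$ and the remaining roots $b$ satisfy $\sum_b s/|z-b|\le\eta m$ for $|z-a|=s$. On and near this circle,
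\[
u=(1+O(\eta))\frac{z-a}m,\qquad u'=\frac1m+O(\eta),\qquad |F-a|\le Cs .
\]
\end{lemma}

\begin{proof}
Let $n(x)\in[1,d]$ be the number of roots within distance $x$ of $a$. By the pigeonhole principle there is $s_0\le t/2$, with $\log(t/s_0)\le C\ell^4/\eta$, such that $n(d^4s_0)\le(1+\eta/\ell^2)m$, where $m=n(s_0/d^4)$. Let $x_j$ be the distances to $a$ of the roots between these two radii. The $s\in[s_0,2s_0]$ at distance at least $s_0/(4d)$ from all $x_j$ fill at least half of the interval. The mean of $\sum_j s/|s-x_j|$ over them is at most $C\ell\cdot\eta m/\ell^2$, and the farther roots contribute $O(d^{-3})$. This gives $s$. The last claims follow from the partial fractions of $P$ and $P'$, and from $f_z=E_m+O(\eta)$.
\end{proof}

For a root $a$, let $T(a,s)$ be the component containing $a$ of the set where $|p|\le\max_{|z-a|\le s}|p|$. Any two such sets are nested or disjoint. By the Riemann--Hurwitz formula, one that contains $m$ roots contains $m-1$ critical points. The maximum of $|p|$ at least doubles when $s$ doubles, so (F2) gives
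\begin{equation}\label{eq:round}
\D(a,s)\subset T(a,s)\subset\D(a,d^3s).
\end{equation}

\section{Singular perturbations and main result}\label{sec:main}

\subsection{The main result}

\begin{theoremA}
For every admissible method there is a constant $C$ with the following property. Let $d\ge2$ and $Q_d=\exp((\log 2d)^C)$. Then the basin of every root of every $p\in\mathcal P_d$ contains a disk of radius $1/Q_d$ lying in $\{|z|\le Q_d\}$.
\end{theoremA}

The proof passes from small scales to large ones. The \emph{frame} $(z,\sigma)$ is the spherical metric in the coordinate $(\zeta-z)/\sigma$. We call $(0,t)$ the \emph{scale} $t$, and $(z,|u(z)|)$ the \emph{frame of} $z$. Two frames are \emph{comparable} if their ratio has moderate upper and lower bounds. We only use frames comparable to a scale $t\ge t_1$. In such a frame $\wC\setminus B$ has moderate diameter, since it contains $\infty$ and a root of modulus $t_1$.

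\begin{definition}
In a given frame, $Y(\rho)$ is the closed set of centres of open spherical disks of radius $\rho$ contained in $B$. The frame is \emph{$(\rho,\theta)$-rich} if $Y(\rho)$ contains three points at mutual distances at least $\theta$. For $x\in\C$ we put
\[
\Lambda_\rho(x)=\sup\{|h'(0)| : h:\D\to\wC\setminus Y(\rho)\text{ holomorphic},\ h(0)=x\},
\]
and $\Lambda_\rho(x)=0$ if $x\in Y(\rho)$. A map $\Phi$ is \emph{$Q$-regular at} $x$ if $1/Q\le\Phi^\#\le Q$ within distance $1/Q$ of $x$.
\end{definition}

Passing to a comparable frame changes $\rho$ and $\theta$ by moderate factors. In all statements below $\rho$ is arbitrary, and the loss in $\rho$ is a moderate factor independent of $\rho$. This is what allows us to iterate them.

\subsection{Removing the singular part}
A nearly degenerate map sends some tiny disks over almost the whole sphere. The preimages of $B$ inside these disks are too small to be useful. The next proposition says that the Schwarz lemma survives if we discard them.

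\begin{proposition}\label{prop:schwarz}
Let $\Phi=F^n$. Let $n$ and $1/\eta\ge10$ be polylogarithmic, and let $Q,\kappa$ be moderate. There is a moderate $\eps$ with the following property. Suppose that the frame is $(\rho,1/Q)$-rich, that $\Phi$ is $Q$-regular at $x$, and that $h:\D\to\wC\setminus Y(\eps\rho)$ is holomorphic with $h(0)=x$ and $h^\#(0)\ge1/Q$. Then there is a rational map $G$ with $G(x)=\Phi(x)$ such that
\begin{enumerate}[i)]
\item $G\circ h$ omits $Y(\rho)$ on $\D(0,1-\eta)$;
\item $\dist(G,\Phi)\le\kappa$ within distance $1/(2Q)$ of $x$, and also outside finitely many disks whose radii have sum at most $\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
The degree $D$ of $\Phi$ is moderate. We use a large moderate parameter $K$. The number $\eps$ is chosen after $K$, and all other moderate numbers in the proof are independent of both.

\emph{Step 1. Normalization.} Let $b\in Y(\rho)$. There are at most $2D$ critical values. So there is $b'$ within distance $\rho/K$ of $b$ such that the disk of radius $c\rho/(DK)$ about $b'$ lies in $B$ and contains none of them. The inverse branches of $\Phi$ on this disk take values in $B$, hence omit two points at a moderate distance from each other. By Koebe's theorem, for a suitable $\eps$,
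\begin{equation}\label{eq:visible}
Y(\eps\rho)\text{ contains $b'$ and every }y\in\Phi^{-1}(b')\text{ with }\Phi^\#(y)\le K.
\end{equation}
Apply this to the three points given by richness. After conjugating by a M\"obius map of moderate distortion, the three points $b'$ are $\infty,0,1$. The map $h$ omits them. By (F1), $x$ is at a moderate distance from them and $h$ has a moderate bound on $\D(0,1-\eta/20)$. Put $\Delta=\D(0,1-\eta/5)$. By (F4) for $h-h(w_0)$ and Rouch\'e's theorem, $h(\D)$ contains the $t$-neighbourhood $U$ of $h(\Delta)$ for some moderate $t$.

\emph{Step 2. The map $G$.} Let $A_1=\Phi$, $A_2=1/\Phi$ and $A_3=1/(\Phi-1)$. Their poles are simple. Since $U$ avoids $Y(\eps\rho)$, \eqref{eq:visible} shows that the residue $r_y$ at a pole $y\in U$ is at most a moderate multiple of $1/K$. Subtract from $A_i$ the terms
\[
r_y\Big(\frac1{z-y}-\frac1{x-y}\Big),\qquad y\in U,
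\]
call the result $\tilde A_i$, and put $G=\tilde A_1$. By regularity and \eqref{eq:visible}, $\Phi$ stays at a moderate distance from $\infty,0,1$ on a disk of moderate radius about $x$. Also, no removed pole is within distance $1/Q$ of $x$. For $K$ large we have $|A_i-\tilde A_i|\le K^{-1/3}$ outside the disks of radius $K^{-1/2}$ about the removed poles, which we call holes. This proves ii).

\emph{Step 3. A bound for $G\circ h$.} Let $M$ be a large moderate number. Let $\Omega$ be the component containing $0$ of $\{w\in\Delta:\max_i|\tilde A_i(h(w))|<M\}$. The continuum $\Gamma=h(\overline\Omega)$ has diameter bounded below by a moderate number independent of $M$. By (F2), all $|\tilde A_i|\le2M$ within a moderate distance $2t'$ of $\Gamma$, with $t'$ independent of $M$. For $K$ large, we have there
\[
|G\tilde A_2-1|\le\tfrac12,\qquad |(G-1)\tilde A_3-1|\le\tfrac12
\]
outside the holes. By the maximum principle these inequalities hold on the whole $t'$-neighbourhood of $\Gamma$. On that neighbourhood $|G|$ and $|G-1|$ therefore lie between $1/(4M)$ and $3M$. Hence $|G'/G|$ and $|G'/(G-1)|$ are at most $S=C(\log M)/t'$ on $\Gamma$. Consider
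\[
\Theta=\frac{(G')^3}{G^2(G-1)^2},\qquad\text{so that}\qquad |\Theta|\le S^3\,\frac{\min(|G|,|G-1|)}{\max(|G|,|G-1|)^2}\quad\text{on }\Gamma .
\]
Thus $|\Theta\circ h|\le CS^3$ on $\overline\Omega$, and $|\Theta\circ h|\le CS^3/M$ on $\partial\Omega\cap\Delta$. On the other hand $|\Theta(x)|$ has a moderate lower bound independent of $M$. By the two-constants theorem, the harmonic measure $\omega$ of $\partial\Omega\cap\Delta$ from $0$ satisfies
\[
\omega\log M\le\ell^C+3\log\log M .
\]
We fix a moderate $M$ for which this gives $\omega<c'\eta$, with $c'$ a small constant. If $\partial\Omega$ met $\D(0,1-\eta/2)$, the maximum principle would give a continuum outside $\Omega$ joining that disk to $\partial\Delta$. This contradicts (F3). So $|G\circ h|\le M$ on $\D(0,1-\eta/2)\subset\Omega$.

\emph{Step 4. Omission.} Suppose that $G(h(w_0))=b\in Y(\rho)$ with $|w_0|<1-\eta$. By (F4) there is a circle $\gamma$ about $w_0$, of radius less than $\eta/4$, on which $|G\circ h-b|$ and all $|h-y|$, for $y$ a removed pole, have a moderate lower bound. Let $b'$ be as in Step 1. For $K$ large the integrals
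\[
\frac1{2\pi i}\int_{h(\gamma)}\frac{G'\,dz}{G-b}\qquad\text{and}\qquad\frac1{2\pi i}\int_{h(\gamma)}\frac{G'\,dz}{\Phi-b'}
\]
differ by less than $1/2$. The first is a positive integer. The second is $\sum n_yG'(y)/\Phi'(y)$, summed over $y\in\Phi^{-1}(b')$, where $n_y$ is the number of solutions of $h=y$ inside $\gamma$. There are $D$ terms, the $n_y$ are polylogarithmic, and $|G'(y)|\le SM$ when $n_y\ne0$. So some $y\in\Phi^{-1}(b')\cap h(\Delta)$ has $\Phi^\#(y)$ bounded by a moderate number independent of $K$. For $K$ large, \eqref{eq:visible} gives $y\in Y(\eps\rho)$, a contradiction.
\end{proof}

Taking $\kappa$ small, we get the following. If the frame is rich, $\Phi$ is regular at $x$, and $\Lambda_{\eps\rho}(x)$ measured in the frame is at least a given moderate number, then
\begin{equation}\label{eq:schwarz}
|\Phi'(x)|\,\Lambda_{\eps\rho}(x)\le(1+3\eta)\,\Lambda_\rho(\Phi(x)).
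\end{equation}

\subsection{Rigidity}
We now show that taking preimages spreads the basin over the frame, unless $F$ is close to a M\"obius map. The separation obtained does not depend on the initial separation $1/Q$.

\begin{proposition}\label{prop:rigid}
There is an absolute constant $C_0\ge1$ with the following property. Let $Q$ and $K\ge\ell$ be moderate. Suppose that the frame $(z,\sigma)$ is $(\rho,1/Q)$-rich and that $F$ is $K$-regular at some point. Then one of the following holds, with $\eps$ moderate.
\begin{enumerate}[i)]
\item The frame is $(\eps\rho,K^{-C_0})$-rich.
\item There is a M\"obius map $M$ with $\dist(F,M)\le1/K$ outside finitely many disks whose radii have sum at most $3/K$. Moreover, if $M^2\ne\mathrm{id}$, every root in $\D(z,K\sigma)$ is within distance $2/K$ of a point that $M$ moves by at most $2/K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s$ be a large power of $1/K$, and let $\theta=K^{-C_0}$ be a large power of $s$. Let $Y_j=Y(\eps_1^j\rho)$, where $\eps_1$ is given by Proposition~\ref{prop:schwarz} with $\eta=1/10$, a small moderate $\kappa$, and $Q/s$ in place of $Q$. Let $n$ be large and polylogarithmic, and suppose that i) fails for $\eps=\eps_1^{2n}$. Then $Y_{2n}$ is covered by two disks of radius $\theta$. Choose a point $x$ at which $F$ is $2K$-regular, with $x$ and $F(x)$ at distance at least $K^{-C}$ from both disks. We define a map $\phi$ on $\D$, with $\phi(0)=x$, in two cases.

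\emph{Case I: $Y_n$ has diameter at most $s$.} We use the indices $0\le j\le n$. Rotate the sphere so that $Y_n\subset\{|\zeta|\ge1/s\}$, and put $\phi(w)=x+w/(2s)$.

\emph{Case II: $Y_n$ has diameter larger than $s$.} We use the indices $n\le j\le2n$. For these, $Y_j$ meets both disks. Take a M\"obius coordinate $\xi$, of distortion at most $C/s$, whose modulus is the ratio of the chordal distances to the two centres. Define $\phi$ by $\xi(\phi(w))=\xi(x)\theta^{-w/4}$.

Let $h_j:\D\to\Omega_j$ be the universal covering of the component of $\wC\setminus Y_j$ containing $x$, with $h_j(0)=x$. In both cases $\phi$ maps into $\Omega_j$ and lifts to a univalent map $\phi_j:\D\to\D$ fixing $0$. In Case II this is because the annulus $\phi(\D)$ separates $Y_j$. The numbers $|\phi_j'(0)|$ increase with $j$, are at most $1$, and have a moderate lower bound by (F1). So, for $n$ large, some $j$ satisfies $|\phi_{j+1}'(0)|\le1.1\,|\phi_j'(0)|$.

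Apply Proposition~\ref{prop:schwarz} to $h_{j+1}$. Fix a small absolute constant $c_0$. By the choice of $s$ and $\theta$ we have $G(x)=F(x)=\phi(w_1)$ with $|w_1|\le c_0$. So $G\circ h_{j+1}$ lifts under $h_j$ to a map $g:\D(0,0.9)\to\D$ with $g(0)=\phi_j(w_1)$. By the Schwarz lemma and Koebe's theorem, $A=\phi_j^{-1}\circ g\circ\phi_{j+1}$ is defined on $\D(0,c_0)$, and there
\[
G\circ\phi=\phi\circ A,\qquad |A'|\le\tfrac{1.1}{0.9}(1+O(c_0))\le\tfrac32 .
\]

In Case I this gives $|G''|\le Cs$ on $\D(x,c_0/(4s))$. So $G$ is within $1/(2K)$ of its affine tangent map $M$ at $x$, outside the $1/K$-neighbourhood of $\Sigma=\{\infty\}$.

In Case II write $G$ in the coordinate $\xi$. The function $\xi G'/G$ is holomorphic and bounded by $3/2$ on an annulus $\theta^c<|\xi|<\theta^{-c}$. Its mean value is an integer $k$, so $|k|\le1$. By the Laurent expansion it equals $k+O(\theta^{c/2})$ for $K^{-C}\le|\xi|\le K^C$. Regularity at $x$ excludes $k=0$. So $G$ is within $1/(2K)$ of a map $M=\mathrm{const}\cdot\xi^{\pm1}$, outside the $1/K$-neighbourhood of $\Sigma=\{\xi=0,\ \xi=\infty\}$.

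This proves the first claim of ii). If $M^2\ne\mathrm{id}$, then $M$ fixes the points of $\Sigma$, which settles the roots within distance $2/K$ of $\Sigma$. Around any other root in $\D(z,K\sigma)$ take the circle of Lemma~\ref{lem:circle} with $t=\sigma/K^2$ and $\eta=1/\ell$. Its radius in the frame is moderate, so for $\kappa$ small it has a point where $\dist(F,M)\le1/K$. The map $F$ moves this point by $O(K^{-2})$.
\end{proof}

\section{Dynamics of $F$ away from the zeros of $pp'$}\label{sec:dyn}

Let $Z$ be the set of zeros of $pp'$ and, for $z\notin Z$, put
\[
\delta(z)=\dist(z,Z),\qquad \nu(z)=\delta(z)/|u(z)|,\qquad r(z)=\nu(z)/\ell^2 .
\]
So $\nu$ is the distance to $Z$ in units of the Newton step. We fix the polylogarithmic numbers
\[
L=\ell^{30},\qquad W=L^{5C_0},\qquad R=\lceil W^{C_1}\rceil,\qquad m_0=\ell^4R,
\]
where $C_1$ is a constant chosen in Proposition~\ref{prop:transport}. We also fix an integer constant $N\ge4$ with $\ell^{N}\ge R^5$.

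\begin{lemma}\label{lem:flow}
There is a real constant $\beta$ with the following property. If $\nu(z)\ge\ell^5$, then $u$ and $\nu$ vary by a factor $1+O(1/\ell)$ on $\D(z,r|u|)$, and
\[
u'(z)=O(1/r),\qquad F(z)=z-u(z)(\tau+O(1/r)).
\]
In the local coordinate $w=\log p-\beta\log u$, the map $F$ is $w\mapsto w-\tau+e(w)$ with $e=O(r^{-2})$. Where $q\le d^{-9}$, the function $e$ differs from a real constant, depending only on the weight, by $O(d^2q)$.
\end{lemma}

\begin{proof}
The function $\log(2d/(\delta(z)|P|))$ is harmonic and non-negative on $\D(z,\delta/2)$, and it is at most $2\ell$ at $z$. Harnack's inequality gives the first claim. Cauchy's estimates then give $u'=O(1/r)$ and $\log f_z(x)=x-\frac12u'x^2+O(r^{-2})$ for bounded $x$. Hence $H(f_z)=\tau+\tau_1u'+O(r^{-2})$ with a real constant $\tau_1$. Up to $O(r^{-2})$, the increments of $\log p$ and $\log u$ from $z$ to $F(z)$ are
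\[
-\tau-(\tau_1+\tau^2/2)u'\qquad\text{and}\qquad-\tau u' .
\]
We take $\beta=\tau_1/\tau+\tau/2$. The last claim follows from \eqref{eq:gap}, the constant being $\tau+(m-\beta)\log\lambda_m$.
\end{proof}

We call $|dw|=|1-\beta u'|\,|P\,dz|$ the \emph{flat metric}. A \emph{flow line} is a curve on which $\im w$ is constant and $\re w$ decreases. Along it $\log|p|$ decreases at a rate close to $1$. In this region $F^{-1}$ denotes the branch close to $w\mapsto w+\tau$.

We shall need a metric which is invariant to higher order. It comes from the interpolating vector fields of Gelfreich and Vieiro \cite{GV}.

\begin{lemma}\label{lem:metric}
On $\{\nu>\ell^6\}$ there is a metric $\mu|dz|$ with $\mu=(1+O(1/r))|P|$ and $F^*\mu/\mu=1+O(r^{-N})$. Where $q\le3d^{-10}$ we also have $F^*\mu/\mu=1+O(d^2q)$.
\end{lemma}

\begin{proof}
Work in the coordinate $w$ and let $\nabla\phi=\phi\circ F-\phi$. By Cauchy's estimates $\nabla^jw=O(r^{-j})$ for $2\le j\le N$. The polynomial $\gamma_w(t)=\sum_{j=0}^N\binom tj\nabla^jw$ takes the value $F^j(w)$ at $t=j$ for $0\le j\le N$. It equals $w-\tau t+O(1)$ for $|t|\le cr$. So $F\circ\gamma_w-\gamma_{F(w)}$ is holomorphic and bounded on this disk, and it vanishes at $0,\dots,N$. Its derivative at $0$ is therefore $O(r^{-N})$. With $X(w)=\gamma_w'(0)=-\tau+O(r^{-2})$, this reads
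\[
F'(w)X(w)=X(F(w))+O(r^{-N}).
\]
We put $\mu|dz|=\tau|dw|/|X|$. Where $q\le3d^{-10}$, we have $F'=1+O(d^2q)$ and $X$ is constant up to $O(d^2q)$.
\end{proof}

For $\nu(x)\ge L/2$ we write $\Lambda^*_\rho(x)=\mu(x)\Lambda_\rho(x)$, computed in the frame of $x$. We want to show that $\Lambda^*$ is small where the description by a flow comes to an end. There is one exception, the approach to an isolated cluster of roots.

\begin{definition}
A point $z$ is \emph{plain} if $Z\cap\D(z,10\delta(z))$ has diameter less than $\delta(z)/10$, and the number $m$ of roots in this set satisfies $|m/\nu(z)-1|<1/10$.
\end{definition}

The number $m$ is locally constant on the set of plain points. So an arc along which $\nu$ goes from some value to twice that value contains a point that is not plain.

\begin{proposition}\label{prop:end}
Let $z$ be a point that is not plain, with $L\le\nu(z)\le8L$. If the frame of $z$ is $(\rho,1/Q)$-rich with $Q$ moderate, then $\Lambda^*_{\eps\rho}(z)\le W$ for a moderate $\eps$.
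\end{proposition}

\begin{proof}
Make an affine change of variable so that $z=0$ and $u(0)=1$. Apply Proposition~\ref{prop:rigid} with $K=L^4$. In case i) we conclude by (F1). We show that in case ii) the point is plain.

Put $v(\zeta)=M(\zeta)-\zeta$ and $r=r(0)$. By Lemma~\ref{lem:flow}, $v=O(1)$ at three points of $\D(0,r/2)$ at mutual distances at least $r/4$. So $M$ is within $O(1/r)$ of the identity in the coordinate $\zeta/r$. Also $v=-\tau+o(1)$ near $0$. It follows that $M^2\ne\mathrm{id}$ and that, on $\D(0,2\ell^2L)$,
\[
v=-\tau(1+o(1))\Big(1-\frac\zeta{a_1}\Big)\Big(1-\frac\zeta{a_2}\Big),\qquad v'=O(\ell^6/L),
\]
with $cr\le|a_1|\le|a_2|\le\infty$. On this disk $|F-M|\le1/L$ outside exceptional disks whose Euclidean radii have sum at most $1/L$. Moreover $|v|\le1/L$ at every root in it.

Let $U$ be the component containing $0$ of the set of $\zeta\in\D(0,\ell^2L)$ at distance more than $L/\ell^3$ from $a_1$ and $a_2$. On $U$ we have $c\ell^{-10}\le|v|\le C\ell^8$. We claim that
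\begin{equation}\label{eq:Pv}
Pv=-\tau+O(1/\ell)\quad\text{on }U.
\end{equation}
This holds at $0$. Suppose that $|Pv|\ge\tau/2$ at $\zeta_0\in U$, and put $S=\ell^{10}|v(\zeta_0)|\ge c$. On $\D(\zeta_0,4S)$ we have $v=(1+o(1))v(\zeta_0)$, so this disk contains no root. Hence $|P|\le d/S$ on $\D(\zeta_0,3S)$, while $|P(\zeta_0)|\ge1/S$. By Jensen's formula $P$ has at most $C\ell$ zeros in $\D(\zeta_0,5S/2)$. So some circle about $\zeta_0$, of radius between $S$ and $2S$, avoids the exceptional disks and is at distance at least $S/\ell^2$ from $Z$.

At a point of this circle where $|Pv|\ge\tau/2$ we have $\nu\ge c\ell^8$, and Lemma~\ref{lem:flow} gives \eqref{eq:Pv} there. These points therefore form an open and closed subset of the circle, which is not empty by the maximum principle. So \eqref{eq:Pv} holds on the circle, and hence inside it, with a constant independent of $\zeta_0$. The claim follows since $U$ is connected.

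Suppose that $|a_2|\le\ell^{1/2}L$. Then $P=(1+o(1))a_1a_2/\zeta^2$ for $\ell L\le|\zeta|\le\ell^2L/2$. Integrate $P$ and $\zeta P$ over the outer circle. We find that $\D(0,\ell L)$ contains at most $3|a_1a_2|/(\ell^2L)$ roots and that their sum is $(1+o(1))a_1a_2$. This is impossible.

So $|a_2|>\ell^{1/2}L$, and $P=(1+o(1))a_1/(a_1-\zeta)$ on $\D(0,100L)\setminus\overline\D(a_1,L/\ell^3)$. Since $\delta(0)=\nu(0)\in[L,8L]$, we get $|a_1|=(1+o(1))\nu(0)$. Integrating $P$ shows that the small disk contains $(1+o(1))|a_1|$ roots. Hence $0$ is plain.
\end{proof}

Conversely, a bound on $\Lambda^*$ gives richness.

\begin{lemma}\label{lem:rich}
If $\nu(x)\ge L$ and $\Lambda^*_\rho(x)\le3W$, then the frame of $x$ is $(c\rho,e^{-CW})$-rich.
\end{lemma}

\begin{proof}
If $Y(\rho)$ meets $\D(x,|u(x)|)$, take a point of the intersection and its first two images under $F^{-1}$. Otherwise, suppose that $Y(\rho)$ is covered by two disks of small radius $\theta$. Use the map $\phi$ from the proof of Proposition~\ref{prop:rigid}, with $s=\sqrt\theta$. In both cases it gives $\Lambda^*_\rho(x)\ge c\log(1/\theta)$. So $\theta\ge e^{-CW}$.
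\end{proof}

\section{Flow lines between two scales}\label{sec:lines}

A gap is \emph{light} if its weight is less than $m_0$. Let $t_0$ be the largest outer radius of a gap that is light or innermost. In this section we assume $t_0<\infty$. Then some root has modulus $d^{10}t_0$, and $\nu\ge m_0/2$ on and near every gap beyond $t_0$. Also, at least $m_0$ roots have modulus less than a moderate multiple of $t_0$.

We first measure how many clusters can be seen below a given scale. For $1\le i\le I=\lceil4\ell\rceil$ let $\kappa_i=\exp(-i\ell^6)$. Let $V_i$ be the set of active points $z$ with $|z|\ge t_0$, $\nu(z)\ge1/2$, and $|z-a|\ge\kappa_i|a|$ for all roots $a$. The last condition implies
\begin{equation}\label{eq:ulow}
|u(z)|\ge\kappa_i|z|/(2d).
\end{equation}
Put
\[
\cN_i(t)=\int_{V_i\cap\D(0,t)}\frac{dA}{\delta^2},\qquad \Pi(t)=\sum_{i=1}^I\log(1+\cN_i(t)).
\]
The annulus $t_0\le|z|\le2t_0$ lies in $V_i$, so $\cN_i(t)\ge1$ for $t\ge2t_0$.

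For fixed $i$, the \emph{traps} are $T(0,t_0)$ and the sets $T(a,\kappa_i|a|/d^4)$ for the roots with $|a|>t_0$. For $t\ge t_0$, let $k_i(t)+1$ be the number of maximal traps contained in $T(0,2d^{10}t)$. Then $1\le k_i(t)<d$.

\begin{lemma}\label{lem:count}
$\cN_i(t)\le C\ell^7k_i(t)$. In particular $\Pi(t)\le C\ell^2$.
\end{lemma}

\begin{proof}
Write $k=k_i(t)$. Exactly $k$ critical points of $T(0,2d^{10}t)$ lie outside the traps. Let $Z_0$ consist of these and of the centres of the $k+1$ maximal traps. By \eqref{eq:gap} and \eqref{eq:round}, $\delta\ge\frac12\dist(\cdot,Z_0)$ on $V_i\cap\D(0,t)$. By \eqref{eq:ulow}, also $\delta\ge\kappa_i|z|/(4d)$ there. So the points $z$ with $\dist(z,Z_0)\le|z|/2$ contribute at most $C\log(d/\kappa_i)\le C\ell^7$ for each point of $Z_0$. The other points have $\delta\ge|z|/4$. Their moduli lie in $k$ intervals of logarithmic length $C\ell$, so they contribute at most $C\ell k$.
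\end{proof}

Let $|z|=s$ be a circle given by Lemma~\ref{lem:circle} with $a=0$ and $\eta=1/(100L)$. Assume that $m\ge100L$ and $s\ge2d^{14}t_0$. Within distance $50Ls/m$ of the circle there are no roots, and the $m$ inner roots dominate $P$. So $\nu\ge40L$ on the circle, and flow lines cross it inwards. We parametrize them by $\im w$, which runs over a circle of length $2\pi(m_s-\beta)$, where $m_s$ is the number of roots in $\D(0,s)$.

Follow each line inwards. It is \emph{absorbed} when it reaches $\overline\D(0,t_0)$ or one of the disks $\overline\D(a,\kappa_{i+1}|a|)$ with $|a|>t_0$. It is \emph{blocked} if it first reaches a point where $\nu=4L$. One of the two happens since $|p|$ decreases, and we stop the line there. Let $\cB$ be the set of blocked lines and $|\cB|$ its measure.

\begin{lemma}\label{lem:flux}
$|\cB|\ge c\,k_i(s/d^{14})$.
\end{lemma}

\begin{proof}
Call two absorbed lines neighbours if their parameters are at distance less than $1$, and group the absorbed lines into maximal chains of neighbours. Different chains are separated by intervals of blocked lines of length at least $1$. So there are at most $\max(1,|\cB|)$ chains.

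Two neighbours stay at flat distance at most $2$ until one of them is absorbed. If this happens near a root $a$, the other is then in $\D(a,2\kappa_{i+1}|a|)$. By \eqref{eq:round} it is absorbed near a root within distance $3d^3\kappa_{i+1}|a|$ of $a$. In the same way, if one ends in $\overline\D(0,t_0)$, so does the other. Two lines of a chain are linked by at most $Cd$ neighbours. Hence all lines of a chain end in $\overline\D(0,t_0)$, or all end in $\D(a,d^5\kappa_{i+1}|a|)$ for one root $a$.

To a chain of the first kind attach $\D(0,t_0)$. To one of the second kind attach the disk about $a$ given by Lemma~\ref{lem:circle} with $\eta=1/\ell$ and $t=\kappa_i|a|/d^7$. Its radius exceeds $d^5\kappa_{i+1}|a|$. A line meets the boundary of each attached disk at a point where $\nu\ge4L$, so the corresponding number $m$ is at least $L$. Thus $u'=O(1/\ell)$ on the whole boundary. There the vector $u$ points outwards and $\im dw$ is positive.

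Fill in the holes of the union of the attached disks. After changing the radii slightly to avoid tangencies, we obtain $n\le\max(1,|\cB|)$ disjoint Jordan domains in $\D(0,s)$, each contained in a trap. Let $m_j$ be the number of roots in the $j$th. On its boundary $u$ has winding number $1$, so the integral of $\im dw$ is $2\pi(m_j-\beta)$. This bounds the measure of the lines that reach the domain. Every absorbed line reaches one, so with $k=k_i(s/d^{14})$,
\[
|\cB|\ge2\pi\Big(m_s-\sum_j m_j\Big)+2\pi\beta(n-1)\ge2\pi(k+1-n)+2\pi\beta(n-1).
\]
If $|\cB|<1$, then $n=1$ and this gives $|\cB|\ge2\pi$, which is absurd. So $|\cB|\ge1$, $n\le|\cB|$, and $|\cB|\ge2\pi k-C|\cB|$.
\end{proof}

The two lemmas say that a typical blocked line passes close to few points of $Z$, and that some of these lines go deep.

\begin{proposition}\label{prop:descent}
There is a moderate $Q_1$ such that for every $t\ge Q_1t_0$ there is $t'\in[t_0/2,t]$ with $\Pi(t')\le\Pi(t)-L^{-4}$ and with the following property. Either $t'\ge t/Q_1$, or there is a backward orbit $z_0,\dots,z_n$, with $z_{j+1}=F^{-1}(z_j)$, such that:
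\begin{enumerate}[i)]
\item the frame of $z_j$ is comparable to the scale $|z_j|\ge t_0/2$, the frame of $z_0$ to the scale $t'$, and the frame of $z_n$ to the scale $t$;
\item $\nu(z_j)\ge3L$ for all $j$, $\nu(z_0)\le8L$, and $z_0$ is not plain;
\item the indices split into two classes. On the first, $\sum r(z_j)^{-2}\le\ell^{12}$. On the second, $r(z_j)\ge\ell^2R/2$, $q(z_j)\le2d^{-10}$ and $\sum q(z_j)\le d^{-7}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $1\le\cN_1(t)\le\dots\le\cN_I(t)\le d^2$, there is $i<I$ with $\cN_{i+1}(t)\le2\cN_i(t)$. For $Q_1$ large, Lemma~\ref{lem:circle} gives a circle $|z|=s$ as above with $d^{14}t/Q_1\le s\le t$. If $\cN_i(s/d^{14})\le\cN_i(t)/2$, we take $t'=s/d^{14}$. Otherwise the two lemmas give
\[
|\cB|\ge c\ell^{-7}\cN_{i+1}(t).
\]
The blocked lines are disjoint and their active points lie in $V_{i+1}$. We have $r^{-2}|dw/dz|^2\le2\ell^4\delta^{-2}$. So, by Fubini's theorem, there is $\cB'\subset\cB$ of at least half the measure whose lines satisfy
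\begin{equation}\label{eq:typical}
\int_{\text{active part}}r^{-2}\,|dw|\le C\ell^{11}.
\end{equation}

Each line of $\cB'$ contains a point that is not plain and has $4L\le\nu\le8L$. Let $2t'$ be the infimum of the moduli of all such points on lines of $\cB'$. The segment of flat length $1$ preceding such a point is active, lies in $\{|z|>t'\}$, and has $r\le L$. By Fubini's theorem again,
\[
\cN_{i+1}(t)-\cN_{i+1}(t')\ge\frac{|\cB'|}{2\ell^4L^2}\ge L^{-3}\cN_{i+1}(t).
\]
This gives the decrease of $\Pi$.

Let $z_0$ be one of these points with $|z_0|\le3t'$, and iterate $F^{-1}$ in the coordinate $w$ continued along its line. Each step increases $\re w$ by $\tau+o(1)$. We stop when $\re w$ passes its value at the start of the line. Put $j$ in the first class if the point of the line with the nearest value of $\re w$ is active, and in the second class otherwise.

As long as the orbit stays within flat distance $\ell^{13}$ of the line, ii) and iii) hold. For the first class we use \eqref{eq:typical}. For the second, we use that the line crosses each of the at most $d$ gaps only once. But then, by Lemma~\ref{lem:flow}, the total change of $\im w$ is $O(\ell^{12})$. So the orbit does stay that close to the line. Finally, i) follows from \eqref{eq:ulow} and $|u|\le\delta\le|z|$.
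\end{proof}

\section{Transport of the basin from small scales to large scales}\label{sec:transport}

We first carry richness along the orbit of Proposition~\ref{prop:descent}. The orbit may be arbitrarily long, so we cannot apply \eqref{eq:schwarz} at every step. Moreover, the bound on $\Lambda^*$ deteriorates on the way. We repair it from time to time by moving the point at which it holds.

\begin{proposition}\label{prop:transport}
Let $z_0,\dots,z_n$ be as in Proposition~\ref{prop:descent}. If the frame of $z_0$ is $(\rho,1/Q)$-rich with $Q$ moderate, then the frame of $z_n$ is $(\eps\rho,e^{-CR})$-rich for a moderate $\eps$.
\end{proposition}

\begin{proof}
Split the indices into blocks of $R$ consecutive ones. If a block contains an index with $r<\ell R$, then all its indices have $r<2\ell R$, by Lemma~\ref{lem:flow}. By iii) there are at most $4\ell^{14}R+1$ such blocks. A step $j\to j+1$ is \emph{crowded} if $j$ or $j+1$ lies in one of them. There are at most $\ell^{15}R^2$ crowded steps. The other steps form at most $\ell^{15}R$ maximal \emph{free runs}.

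We go through the crowded steps and the free runs in order. At the current index $j$ we keep a path in $\{\nu\ge L\}$, of $\mu$-length at most $R$, from $z_j$ to a point $x$. We also keep numbers $\rho'$ and $W'\in[W,2W]$ with
\[
\Lambda^*_{\rho'}(x)\le W' .
\]
At the start the path is constant and $W'=W$, by Proposition~\ref{prop:end}. Since $|u'|\le1$ along the path, the frames of its points and of their images under $F^{-1}$ differ by factors at most $e^{CR}$. By Lemma~\ref{lem:rich} all these frames are $(e^{-CR}\rho',e^{-CR})$-rich. Each operation below multiplies $\rho'$ by a fixed moderate number, and we keep the name $\rho'$.

\emph{A crowded step.} Pull back the path by $F^{-1}$, and let $x'$ be the new endpoint. By \eqref{eq:schwarz} with $\eta=R^{-4}$ and by Lemma~\ref{lem:metric}, we get $\Lambda^*_{\rho'}(x')\le(1+R^{-3})W'$. We take this bound as the new $W'$.

\emph{A free run from $j$ to $j'$.} By iii) and Lemma~\ref{lem:metric}, the distortions of $\mu$ over all free runs have sum $O(1/R)$. By induction along the run, $\Psi=F^{-(j'-j)}$ is defined on the flat disk of radius $10R$ about $z_j$. In flat coordinates $|\Psi'|=1+O(1/R)$. So $\Psi$ is univalent on the disk of radius $9R$, and the image contains the flat disk of radius $8R$ about $z_{j'}$. Pull back the path by $\Psi$ and put $x'=\Psi(x)$.

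Write $Y$ for the old set $Y(\rho')$ in the frame of $x$, and $Y'$ for the new one in the frame of $x'$. We may assume that $Y'$ contains the images under $\Psi$ of the points of $Y$ in the disk of radius $9R$. Since $\Lambda^*_{\rho'}(x)\le2W$, some point $b\in Y$ is within flat distance $3W$ of $x$. We may also assume that $Y'$ contains the first $\lceil R/\tau\rceil$ iterated images of $\Psi(b)$ under $F^{-1}$. These are almost equally spaced along a segment of flat length about $R$.

Consider a point at flat distance $\sigma\in[W,R]$ from $x'$. Three of these points of $Y'$ lie within distance $C\sigma$ of it and at mutual distances at least $c\sigma$. So the hyperbolic density of $\wC\setminus Y'$ there is at least $c/\sigma$ in flat coordinates. Hence every $h:\D\to\wC\setminus Y'$ with $h(0)=x'$ maps $\D(0,1-\eta_1)$ into the flat disk of radius $R$ about $x'$, where
\[
\eta_1=2(W/R)^{c_1}
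\]
and $c_1\in(0,1)$ is an absolute constant. On that disk $\Psi^{-1}\circ h$ omits $Y$. So $\Lambda^*_{\rho'}(x')\le(1+3\eta_1)W'$, and we take this bound as the new $W'$.

After each step or run we make two corrections, when needed.

\emph{Cutting.} Suppose that the path leaves $\{\nu\ge L\}$. Since it starts at a point with $\nu\ge3L$, it first passes through a point that is not plain and has $L\le\nu\le2L$. We cut the path there. The frame of this point is rich, so by Proposition~\ref{prop:end} we can reset $W'=W$.

\emph{Extending.} Suppose that $2W<W'\le3W$, and call the endpoint $x$ again. If all flat rays of length $4W$ from $x$ stay in $\{\nu\ge L\}$, they form an immersed disk. This disk meets $Y(\rho')$, since $\Lambda^*_{\rho'}(x)\le3W$. We extend the path to a point of the intersection, where $\Lambda^*$ vanishes. Otherwise we extend the path along a ray until it leaves $\{\nu\ge L\}$, and cut it as above. In both cases we reset $W'=W$, and the length grows by at most $5W$.

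It remains to check that the length stays below $R$. The sum of all increments of $\log W'$ is at most $C\ell^{15}R\eta_1$. Each extension is preceded by an increase of at least $\log2$ since the last reset. So the extensions add a total length of at most
\[
C\ell^{15}W(W/R)^{c_1}R .
\]
This is less than $R/4$ if we choose $C_1=1+3/c_1$. All pull-backs together multiply lengths by less than $2$. So the construction reaches the index $n$, after polylogarithmically many operations. Lemma~\ref{lem:rich} finishes the proof.
\end{proof}

Light gaps are crossed by a direct argument.

\begin{lemma}\label{lem:light}
Let $t_-<|z|<t_+$ be a light gap with $t_->0$. If the scale $t_-$ is $(\rho,1/Q)$-rich with $Q$ moderate, then every finite scale $t\in[t_-,t_+]$ is $(\eps\rho,d^{-C})$-rich, with $\eps$ moderate and $C$ independent of $Q$.
\end{lemma}

\begin{proof}
Normalize $t_-=1$. Then some root $a$ has modulus $d^{-10}$, and the weight satisfies $2\le m<m_0$. Apply Proposition~\ref{prop:rigid} with $K=d^{20}$. In case ii), \eqref{eq:gap} gives $M(z)=\lambda_mz+O(d^{-9})$ at three well separated points of the unit circle. So $|M'|\le1-c/d$ on $\D$ and $M^2\ne\mathrm{id}$. Then $M$ moves both $0$ and $a$ by $O(d^{-20})$, which is impossible. Hence the scale $1$ is $(\rho_1,\theta)$-rich, with $\theta=d^{-20C_0}$ and $\rho_1/\rho$ moderate.

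Let $S$ be a large fixed power of $1/\theta$. The lemma is now proved for $t\le S^3$, so assume $t_+>S^3$. Choose $n\le Cm_0\log S$ such that $y=F^n(S)$ satisfies $1\le|y|\le C$. The map $F^n$ almost preserves $|dz/z|$ near $S$. So it is regular there, with a moderate constant, and $|(F^n)'(S)|\ge1/(2S)$. Let $\eps_1$ be given by \eqref{eq:schwarz} for $F^n$.

We claim that $Y(\eps_1^2\rho_1)$ meets $\{1\le|z|\le S^2\}$. If not, two of the three points given by richness lie in $\D$, and there are two cases.
\begin{itemize}
\item If $Y(\eps_1\rho_1)\subset\D$, then $\Lambda_{\eps_1\rho_1}(S)\ge S^2-1$. So $\Lambda_{\rho_1}(y)\ge cS$. But $\Lambda_{\rho_1}(y)\le C/\theta$ by (F1).
\item If $Y(\eps_1\rho_1)$ has a point with $|z|>S^2$, then $\Lambda_{\eps_1\rho_1}(y)\le C\log(1/\theta)$ by (F1). But $h(w)=S^{1+w}$ gives $\Lambda_{\eps_1^2\rho_1}(S)\ge S\log S$, so $\Lambda_{\eps_1\rho_1}(y)\ge c\log S$.
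\end{itemize}
Both are impossible for $S$ large, which proves the claim. Now pull back the disk that we have found along the gap. This almost preserves $|dz/z|$. Three consecutive pull-backs of modulus comparable to $t$ show that the scale $t$ is rich, with separation $c/d$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Since $\mathcal P_d$ increases with $d$, it is enough to treat large $d$. After our translation the roots lie in $\overline\D(0,2)$. We show that the scale $t_*=2d^{10}$ is $(\rho,\theta)$-rich with $\rho$ and $\theta$ moderate. This proves the theorem, because one of the three points is then at a moderate distance from $\infty$.

The innermost gap lies in $B$, so the scale $t_1d^{-10}$ is $(c,c)$-rich. The other gaps below $t_0$ are light, and there are fewer than $m_0$ of them. Consecutive gaps below $t_0$ are separated by annuli of logarithmic width at most $20\ell m_0$, so the scales at the two ends of such an annulus are comparable. We apply Lemma~\ref{lem:light} to these gaps in turn. If $t_0=\infty$, this reaches the scale $t_*$ and we are done. Otherwise it shows that the scale $t_0<t_*$ is rich with moderate parameters.

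In that case, apply Proposition~\ref{prop:descent} repeatedly, starting from $t_*$. Since $0\le\Pi\le C\ell^2$, after at most $C\ell^2L^4$ applications we reach a scale in $[t_0/2,Q_1t_0]$. This scale is comparable to $t_0$, hence rich. We now go back up the sequence. Each passage from $t'$ to $t$ is either a change to a comparable frame, or an application of Proposition~\ref{prop:transport} between two such changes.

The separation produced by Proposition~\ref{prop:transport} does not depend on the one it is given, and there are polylogarithmically many changes of frame. So a single moderate number bounds all separations from below. Each passage therefore multiplies $\rho$ by one fixed moderate number. The product of these factors is moderate, and the scale $t_*$ is rich as required.
\end{proof}

\section{Further results}\label{sec:further}

The main hypothesis of Theorem A is that multiple roots are attracting. It cannot be dropped, even if one only cares about simple roots.

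\begin{proposition}
Let a method of the form \eqref{eq:F} have $H$ defined at $E_m$ and $|\lambda_m|>1$ for some $m\ge2$. Then no finite set is universal for the polynomials of $\mathcal P_m$ with simple roots.
\end{proposition}

\begin{proof}
Given a finite set, choose $a\in\D$ outside it and let $p=(z-a)^m-s^m$. The ratio $(F(z)-a)/(z-a)$ depends only on $(z-a)/s$, and it tends to $\lambda_m$ as this quantity tends to $\infty$. So, for small $s>0$, every point of the set escapes to $\infty$.
\end{proof}

\begin{remark}
The exponent $C$ that our proof gives is large, so the universal set is of theoretical interest only. Whether a set of polynomial size exists for these methods remains open. The disks that we find need not lie in the immediate basins, so Theorem A neither uses nor decides the conjecture of \cite{CEGJ}.
\end{remark}

\end{document}
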